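\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\def\pf{\noindent{\bf Proof.\ \,}}
\def\eop{{$\square$}\medskip}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\vep{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Cl{{\cal C}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\centerline{\Large\bf The isometry groups of all involution fixed point}
\smallskip
\centerline{\Large\bf sublattices of the Barnes-Wall lattices}
\vskip 0.8cm
\centerline{Claude. Autonomous unpublished manuscript}
\vskip 0.5cm

\begin{abstract}
We determine the isometry group of the fixed point sublattice of every involution of the Barnes-Wall lattice $BW_{2^d}$, $d\ge4$. Earlier work of Griess concerned involutions of defect 1. For a split involution, every isometry of the sublattice extends to $BW_{2^d}$, with exactly thirteen exceptional classes, all having $d\le 7$. For a nonsplit involution, every isometry extends if and only if the defect is at least 4. The groups are found in the exceptional cases too. We also show that the isometry type of the fixed point sublattice determines the conjugacy class of the involution.
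\end{abstract}

\tableofcontents

\section{Introduction}

Let $L=BW_{2^d}$, $d\ge 4$. Its isometry group is the Bolt-Room-Wall group $G\cong 2^{1+2d}_+.\Omega^+(2d,2)$, with lower group $R\cong 2^{1+2d}_+$. Let $t\ne -1$ be an involution in $G$ and let $M=L^+(t)$ be its fixed point sublattice. The other eigenlattice is $L^+(-t)$, so it needs no separate treatment. The stabilizer of $M$ in $G$ is $C_G(t)$, and its image in $O(M)$ is the {\it inherited group}. We say that $O(M)$ {\it is inherited} if it equals this image.

Griess \cite{ibw} began the determination of the groups $O(M)$. In his terminology, $t$ has {\it defect} $k$ if its commutator space on $R/Z(R)$ has dimension $2k$, and $t$ is {\it split} if it centralizes a maximal elementary abelian subgroup of $R$. Theorems 1.5--1.7 of \cite{ibw} treat defect 1, with $d$ assumed odd when $t$ is split of trace 0. The later article \cite{mc} finds the action of $t$ on $L/2L$ for all defects and applies it to discriminant groups. We know of no earlier determination of $O(M)$ for general defect. Here we treat all $d\ge4$ and all defects. For the root lattices which occur when $d\le3$, see \cite{ibw}.

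A split involution of defect $k$ has trace $2^{d-k}$, $-2^{d-k}$ or $0$. We say that its {\it type} $\nu$ is $+$, $-$ or $0$, respectively. Put $n:=2k$ if $\nu=\pm$, put $n:=2k+1$ if $\nu=0$, and let $m:=d-n$. The triple $(d,k,\nu)$ names one conjugacy class if $m>0$. If $m=0$ it names two, which we label by $\delta\in\{0,1\}$. Here $\delta=0$ means that the common eigenspaces of $C_R(t)$ are spanned by minimal vectors of $L$. See \ref{classes}.

\begin{thm}\label{mainsplit}
Let $d\ge4$ and let $t$ be split. Then $O(M)$ is inherited, except for the following thirteen classes. The last column is the index of the inherited group.
$$\begin{array}{c|c|c|l|l}
(d,k,\nu)&\delta&{\rm rank}&O(M)&{\rm index}\\ \hline
(4,0,0)&&8&W_{E_8}&270\\
(5,1,-)&&8&W_{E_8}&270\\
(4,1,+)&&12&(W_{D_4})^3.[Sym_3\times Sym_3]&36\\
(5,1,0)&&16&(W_{D_4})^4.[Sym_3\times Sym_4]&216\\ \hline
(4,1,0)&&8&W_{B_8}&105\\
(4,2,+)&1&10&W_{B_{10}}&5040\\
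(5,2,-)&&12&W_{D_{12}}&20790\\
(5,2,0)&1&16&W_{D_{16}}&16!/11520\\ \hline
(5,2,0)&0&16&2^{16}{:}[2^4{:}Sp(4,2)]&2\\
(5,2,+)&&20&2^{20}{:}[2^5{:}Sp(4,2)]&2^5\\
(6,2,0)&&32&2^{25}{:}[2^6{:}(2^4{:}Sp(4,2))]&2^4\\
(6,3,+)&0&36&2^{29}{:}Sp(6,2)&2^8\\
(7,3,0)&0&64&2^{36}{:}[2^6{:}Sp(6,2)]&2^8
\end{array}$$
\end{thm}

\begin{thm}\label{mainnonsplit}
Let $d\ge4$ and let $t$ be nonsplit of defect $k$. Then $O(M)$ is inherited if and only if $k\ge4$. For $d\ne5$, the index of the inherited group in $O(M)$ is
$$|\Omega^+(2d-4,2)|\ \hbox{ if }k=1,\qquad 6\cdot16^{d-4}\ \hbox{ if }k=2,\qquad 16\ \hbox{ if }k=3.$$
For $d=5$, $O(M)$ is $W_{E_8}\wr2$ if $k=1$ and $W_{D_8}\wr 2$ if $k=2$.
\end{thm}

The groups themselves are described in \ref{inhsplit}, \ref{centnonsplit} and \ref{pairs}.

\begin{coro}
For $d\ge8$, $O(M)$ fails to be inherited exactly when $t$ is nonsplit of defect $1$, $2$ or $3$.
\end{coro}

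\begin{thm}\label{maintypes}
For $d\ge4$, two involutions of $BW_{2^d}$ are conjugate if and only if their fixed point sublattices are isometric.
\end{thm}

For involutions of nonzero trace, transitivity results of this kind are in \cite{bwy,ibw}.

\begin{rem}
A few of our conclusions differ from the arXiv version of \cite{ibw}. The rows $(4,1,+)$ and $(5,1,0)$ above are exceptions to its Theorems 1.5 and 1.6. As a check on the second, note that $3^6$ divides $|O(M)|$ but not $|G|$. We also find two split classes of trace 0 when $d=2k+1$, and only one nonsplit class for each defect. For this reason we derive the normal forms that we need.
\end{rem}

As in \cite{ibw}, the plan is to show that $O(M)$ permutes the eigenspaces of a lower elementary abelian group, and then to study the isometries which do so. We recognize these eigenspaces by counting the neighbors of a minimal vector (\ref{valency}). The second step is reduced to questions about Reed-Muller codes restricted to a quadric (\ref{blocks}). We work in the tensor product model of Nebe, Rains and Sloane \cite{NRS}. The background which we assume is listed in the Appendix.

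\section{Notation and terminology}

\begin{center}
\begin{tabular}{ll}
$\theta$ & $\sqrt2$\\
flat & affine subspace of $\FF_2^d$\\
$V_d$ & real functions on $\FF_2^d$, with orthonormal basis $e_x$\\
$1_A$ & $\sum_{x\in A}e_x$\\
$x_I$ & $\prod_{i\in I}x_i$, read in $\FF_2$ or in $\{0,1\}\subset\ZZ$\\
$\vep_f$ & the diagonal map $e_x\mapsto(-1)^{f(x)}e_x$\\
$\sigma,\zeta,h$ & on $V_1$: $\sigma e_x=e_{x+1}$, $\zeta e_x=(-1)^xe_x$, $h=(\sigma+\zeta)/\theta$\\
$p$ & $he_0=(e_0+e_1)/\theta$\\
$B_d$ & $B_1^{\otimes d}$, where $B_1=\ZZ[\theta]e_0\oplus\ZZ[\theta]p$ and $B_0=\ZZ[\theta]$\\
$L^\delta_d$, $\delta\in\ZZ/2\ZZ$ & $B_d\cap\theta^\delta\QQ^{2^d}$, the two Barnes-Wall lattices\\
$S^\delta_d$ & $L^\delta_d/\theta L_d^{\delta+1}$, so that $B_d/\theta B_d=S_d^0\oplus S^1_d$\\
$R_d$ & $\la\sigma,\zeta\ra^{\otimes d}$, with $R_0=\{\pm1\}$\\
$W$, $q$, $(\ ,\ )$ & $R_d/\{\pm1\}$, with its squaring and commutator forms\\
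$\Cl_d$ & the normalizer of $R_d$ in $O(V_d)$\\
$G_d$ & $O(L^0_d)\cap O(L^1_d)$\\
$RM(j,d)$ & functions $\FF_2^d\to\FF_2$ of degree at most $j$ (zero if $j<0$)\\
$W_\Phi$ & the Weyl group of type $\Phi$
\end{tabular}
\end{center}

{\bf Conventions.} Maps act on the left. We identify $V_{n+m}$ with $V_n\otimes V_m$, and a binary word with its support. Barnes-Wall lattices are scaled to have minimum norm 1. A set of vectors is {\it connected} if it is connected under nonorthogonality. The symbol $[2^a]$ denotes some group of order $2^a$, and $\Omega^+(2m,2)=1$ for $m\le1$.

\section{Preliminaries}

\subsection{Lattices}

\begin{lem}\label{member}
A vector $\sum_{x\in\FF_2^n}e_x\otimes v_x$ lies in $B_{n+m}$ if and only if $\sum_x x_Iv_x\in\theta^{-|I|}B_m$ for all $I\subseteq\{1,\dots,n\}$.
\end{lem}
\pf The functionals which send $a_0e_0+a_1e_1$ to $a_0+a_1$ and to $\theta a_1$ form a basis of $Hom(B_1,\ZZ[\theta])$. Take tensor products. \eop

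\begin{lem}\label{kernels}
(i) The kernel of $G_m$ on $B_m/\theta B_m$ is $R_m$. If $m\ne2$, this is also the kernel on each $S_m^\delta$.

(ii) The map $r\mapsto r-1$ is a homomorphism $R_m\to Hom(L_m^\delta,\theta B_m/2B_m)$. Its kernel is $\{\pm1\}$ if $m\ne1$. For $m=1$ the kernel is $\la-1,\zeta\ra$ if $\delta=0$ and $\la-1,\sigma\ra$ if $\delta=1$.
\end{lem}
\pf (i) The maps $\sigma,\zeta$ are trivial on $B_1/\theta B_1$, so $R_m$ acts trivially. For $m\le1$, $G_m=R_m$. For $m\ge3$, $G_m/R_m$ is simple. It acts nontrivially on $S_m^\delta$, since two minimal vectors with inner product $\frac12$ lie in one orbit and are incongruent. For the first assertion when $m=2$, apply the case $m=3$ to $1\otimes g$.

(ii) The map is a homomorphism since $(r-1)(r'-1)B_m\subseteq 2B_m$. If $r$ is in the kernel and $v$ is minimal, then $rv-v\in2L_m^\delta$ forces $rv=\pm v$. For $m\ge2$ the minimal vectors are connected, so $r=\pm1$. The cases $m\le1$ are checked directly. \eop

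\begin{nota}
For $X\subseteq\FF_2^n$, let $P_j=P_j(X)$ be the restriction of $RM(j,n)$ to $X$. By duality of Reed-Muller codes, $P_{j-1}^\perp$ consists of the words of $RM(n-j,n)$ supported in $X$. We say that $X$ {\it spans} if it lies in no affine hyperplane. In that case a permutation of $X$ preserves $P_1$ if and only if it extends to an element of $AGL(n,2)$, and we then call it {\it affine}. A {\it circuit} is a nonzero word of $P_1^\perp$ which is minimal under inclusion.

An integer valued function $F$ on $X$, extended by zero, has {\it level $j$} if $\theta^{-j}F\in B_n$. Compare the levels and tops of \cite{mc}.
\end{nota}

\begin{lem}\label{lift}
If $F$ has level $j$, then $F\bmod2$ lies in $P_{j-1}^\perp$. If $X$ spans and $j\le4$, every word of $P_{j-1}^\perp$ arises this way. For $j\le2$, every integral lift of such a word has level $j$.
\end{lem}
\pf By \ref{member}, level $j$ means that $2^{\lceil(j-|I|)/2\rceil}$ divides $\sum F(x)x_I$ whenever $|I|<j$. For $j\le4$ this says that the sums are even for $|I|<j$ and divisible by 4 for $|I|\le j-3$. If $X$ spans, then $1,x_1,\dots,x_n$ are independent on $X$ modulo 2. So the conditions modulo 4 can be met by adding an even function to a given lift. \eop

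\subsection{Reed-Muller codes on a quadric}

\begin{nota}\label{quad}
Put
$$Q_k^+:=x_1x_2+\dots+x_{2k-1}x_{2k},\qquad Q_k^-:=Q_k^++1,\qquad Q_k^0:=Q_k^++x_{2k+1}.$$
By Dickson's theorem \cite[Ch.~15]{MS}, every function of degree at most 2 is affinely equivalent to one of these. In this subsection $Q=Q_k^\nu$, $\beta$ is its polar form, and $X\subseteq\FF_2^n$ is its zero set. In \ref{koszul} and \ref{ideal} the number $n$ of variables may exceed the number which occur in $Q$. Note that $Q+1$ is equivalent to $Q_k^{-\nu}$.

Let $\Lambda=\bigoplus_j RM(j,n)/RM(j-1,n)=\FF_2[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, and let $\omega\in\Lambda^2$ be the class of $Q$. Then $\omega^2=0$. A {\it transversal monomial} is a product $z_1\cdots z_k$ with $z_i\in\{x_{2i-1},x_{2i}\}$.
\end{nota}

\begin{lem}\label{koszul}
The annihilator of $\omega$ in $\Lambda^j$ is $\omega\Lambda^{j-2}$ if $j<k$. For $j=k$ it is the direct sum of $\omega\Lambda^{k-2}$ and the span of the transversal monomials.
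\end{lem}
\pf Multiplication by $xy$ on $\FF_2[x,y]/(x^2,y^2)$ has homology with basis $x,y$. The complex $(\Lambda,\omega)$ is the tensor product of $k$ such complexes and one with zero differential. Apply the K\"unneth formula. \eop

\begin{lem}\label{ideal}
(i) Suppose that $j<k$, or that $j=k$ and $\nu\ne-$. Then the words of $RM(j,n)$ which vanish on $X$ form $Q\cdot RM(j-2,n)$.

(ii) Suppose that $k\ge j+2$. If $s:X\to\FF_2$ satisfies $sP_1\subseteq P_{j+1}$, then $s\in P_j$.
\end{lem}
\pf (i) Let $f$ be such a word and $\bar f\in\Lambda^j$ its class. Since $(1+Q)f=0$, we have $\omega\bar f=0$. The coefficient in $f$ of a transversal monomial is the sum of $f$ over the corresponding coordinate subspace. If $\nu\ne-$, this subspace lies in $X$, so the coefficient is 0. Multiples of $\omega$ involve no transversal monomial. Hence $\bar f\in\omega\Lambda^{j-2}$ in both cases. Subtract a multiple of $Q$ and use induction on $j$.

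(ii) Represent $s$ by a polynomial of degree at most $j+1$, with class $\bar s\in\Lambda^{j+1}$. Each $(1+Q)sx_i$ lies in $(1+Q)RM(j+1,n)$, so has degree at most $j+3$. Thus every $x_i$ annihilates $\omega\bar s\in\Lambda^{j+3}$. As $j+3<n$, we get $\omega\bar s=0$. By \ref{koszul}, subtracting a multiple of $Q$ lowers the degree of $s$ to at most $j$. \eop

For the rest of this subsection, $n=2k$ if $\nu=\pm$ and $n=2k+1$ if $\nu=0$, and $n\ge1$. The projection of $X$ to $\FF_2^{2k}$ is injective, and it is bijective if $\nu=0$. The set $X$ is a point if $(k,\nu)=(0,0)$ or $(1,-)$. Otherwise it spans, by \ref{ideal}(i). For $a\in X$, the map $x\mapsto Q(a+x)$ is a nonsingular quadratic form. Its Witt index is $k-1$ if $\nu=-$ and is $k$ otherwise.

\begin{lem}\label{gamma}
The stabilizer $\Gamma$ of $X$ in $AGL(n,2)$ is $Sp(2k,2)$ if $\nu=\pm$. If $\nu=0$, it is $2^{2k}{:}Sp(2k,2)$, acting naturally on $X\cong\FF_2^{2k}$. If $k\ge2$, any two points of $X$ lie in a common circuit.
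\end{lem}
\pf Elements of $\Gamma$ preserve $\beta$. An affine symplectic map of $\FF_2^{2k}$ changes $Q_k^+$ by an affine function. If $\nu=0$, this is compensated in a unique way in the last coordinate. If $\nu=\pm$, a unique translation removes the linear part of the change, and the constant then vanishes by counting zeros. This gives $\Gamma$. It is doubly transitive on $X$, by the equivalence of the forms $Q(a+x)$ and Witt's theorem. For $k\ge2$ a circuit exists, since $|X|>n+1$. \eop

The next proof uses the two-graph of a quadric, a classical device; see \cite{Sei}.

\begin{lem}\label{autp2}
Suppose that $k\ge3$ or $(k,\nu)=(2,-)$. A permutation $\pi$ of $X$ which preserves $P_2$ is affine.
\end{lem}
\pf For $(k,\nu)=(2,-)$ we have $P_1^\perp=\la1_X\ra$, and for $(3,-)$ we have $P_2^\perp=P_1$. Both follow from \ref{ideal}(i) for $Q+1$, and they settle these two cases.

Otherwise the Witt index is at least 3. So three points $a,b,c$ of $X$ lie in a 3-flat inside $X$ if and only if $a+b+c\in X$. The 3-flats inside $X$ are the words of weight 8 in $P_2^\perp$, since the words of minimum weight in $RM(n-3,n)$ are the 3-flats \cite[Ch.~13]{MS}. Therefore $\pi$ preserves the function
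$$T(a,b,c):=Q(a+b+c)=\beta(a+c,b+c)$$
on $X^3$. The functions $T(a,b,\cdot)$ and $1$ span $\la1,x_1,\dots,x_{2k}\ra$, so $\pi$ preserves this space. This finishes the case $\nu=\pm$. If $\nu=0$, we have shown that $\pi$ is an affine symplectic map of $\FF_2^{2k}$, so $\pi\in\Gamma$. \eop

\section{Isometries which permute blocks}

\begin{de}
Fix a decomposition $V_d=V_n\otimes V_m$. The {\it blocks} are the spaces $e_x\otimes V_m$. For $X\subseteq\FF_2^n$, let $L^\delta(X)$ be the intersection of $L_d^\delta$ with the sum of the blocks indexed by $X$. An isometry of this sum which permutes the blocks has the form
$$[\pi;g_x]:\ e_x\otimes w\mapsto e_{\pi x}\otimes g_xw.$$
We call it {\it standard} if $\pi$ is the restriction of an element of $AGL(n,2)$ and
$$g_x=(-1)^{s(x)}\gamma\, r_1^{x_1}\cdots r_n^{x_n},\qquad s\in RM(2,n),\quad\gamma\in G_m,\quad r_i\in R_m .$$
\end{de}

The standard maps form a group, because reordering the factors or making an affine substitution only introduces signs of degree at most 2. Each of them extends to an element of $G_d$ by the same formula. Indeed $1\otimes\gamma\in G_d$, and the other factors are affine permutations of the basis combined with sign changes from $RM(2,d)$.

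\begin{prop}\label{blocks}
Let $n\ge1$, let $X$ be any spanning subset of $\FF_2^n$, and let $g=[\pi;g_x]$ be an isometry of $L^\delta(X)$.

(i) The map $g$ is standard in each of these cases: (a) $g$ also preserves $L^{\delta+1}(X)$; (b) $m\ge3$; (c) $m=2$ and any two points of $X$ lie in a common circuit.

(ii) Let $m=1$, $\delta=0$. Then $\pi$ is affine and $g_x=\pm\sigma^{\mu(x)}\zeta^{\lambda(x)}$ with $\lambda P_1\subseteq P_2$. If $\lambda\in P_1$, then $g$ is standard.

(iii) Let $m=0$, $\delta=0$. Then $\pi$ is affine and $g_x=(-1)^{s(x)}$ with $sP_1\subseteq P_3$.

(iv) Let $m=0$, $\delta=1$. Then $\pi$ preserves $P_2$. If $\pi$ is affine, then $g$ is standard.
\end{prop}
\pf If $F$ has level $j$ and $w\in L_m^{\delta+j}$, then $\theta^{-j}F\otimes w\in L^\delta(X)$. Applying $g$ and \ref{member} gives
\begin{equation}\label{star}
\sum_{x\in X}F(x)\,(\pi x)_I\,g_xw\in\theta^{j-|I|}B_m\qquad\hbox{for all }I.
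\end{equation}
We go through the levels in turn, taking $F$ from \ref{lift}. In case (a), both values of $\delta$ are available.

{\it Levels 0 and 1.} Since $L^\delta(X)$ meets a block in $e_x\otimes L^\delta_m$, each $g_x$ preserves $L_m^\delta$. In particular it is rational. Take $j=1$ and $F=e_x+e_y$, $x\ne y$. Use (\ref{star}) with $I=\emptyset$, and with one coordinate which separates $\pi x$ from $\pi y$. We find that $g_xw$ and $g_yw$ lie in $B_m$ and are congruent modulo $\theta B_m$, for all $w\in L_m^{\delta+1}$. So the $g_x$ lie in $G_m$ and agree on $S_m^{\delta+1}$. By \ref{kernels}(i), they lie in one coset of $R_m$ if $m\ne2$ or if (a) holds.

{\it Case (c).} Let $c$ be a circuit and $w\in L_m^\delta\setminus\theta B_m$. By (\ref{star}) for $j=2$, the function $\pi x\mapsto c(x)g_xw+\theta B_m$ lies in $P_1^\perp\otimes S_m^\delta$. Its support is $\pi(c)$, so $\pi(c)$ contains a circuit. Thus $\pi$ maps the finite family of sets containing a circuit into itself, hence onto itself, and so $\pi(c)$ is a circuit. The above function is therefore constant on $\pi(c)$. It follows that the $g_x$ agree on $S_m^\delta$ too, and again they lie in one coset of $R_m$.

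From now on we may assume that all $g_x\in R_m$.

{\it Level 2.} Except in (iv), we can choose $w\in L_m^\delta\setminus\theta B_m$. Then (\ref{star}) with $|I|=1$ shows that each coordinate of $\pi$ is orthogonal to $P_1^\perp$. So $\pi$ is affine, and we may assume that $\pi=1$. With $I=\emptyset$ we get $\sum_{x\in c}(g_x-1)w\in2B_m$ for all $c\in P_1^\perp$ and $w\in L_m^\delta$. This says that $x\mapsto g_x$ is an affine map from $X$ to $R_m$ modulo the kernel in \ref{kernels}(ii). After multiplying by a standard map, we have $g_x=\pm1$ for all $x$ in (i), and $\mu=0$ in (ii).

{\it Level 3.} In (ii), take $w=p$ and $|I|\le1$, and subtract from (\ref{star}) the same relation for the identity map. As $(\zeta-1)p\notin2B_1$, we find that $\lambda x_I$ is orthogonal to $P_2^\perp$. So $\lambda P_1\subseteq P_2$. If $\lambda\in P_1$, we may assume that $\lambda=0$. In (iv), take $w=1$ and $|I|\le2$ to see that $\pi$ preserves $P_2^\perp$. If $\pi$ is affine, we may assume that $\pi=1$.

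To finish (i), (ii) and (iv), suppose that $\pi=1$ and $g_x=(-1)^{s(x)}$. We can choose $w\in L_m^{\delta+1}\setminus\theta B_m$. By (\ref{star}), both $\sum F(x)(-1)^{s(x)}$ and $\sum F(x)$ are divisible by 4 whenever $F$ has level 3. So $s$ is orthogonal to $P_2^\perp$, and $g$ is standard.

{\it Level 4.} In (iii), the same comparison with $w=1$ and $|I|\le1$ shows that $sx_I$ is orthogonal to $P_3^\perp$. \eop

\begin{coro}\label{allblocks}
An element of $G_{n+m}$ which permutes the blocks is standard.
\end{coro}
\pf Take $X=\FF_2^n$ in \ref{blocks}(i)(a). \eop

\section{The conjugacy classes of involutions}

\begin{lem}\label{totsing}
Let $u\in\Cl_d$ with $u^2=1$. The following are equivalent: $[W,u]$ is totally singular; $u$ centralizes a maximal elementary abelian subgroup of $R_d$; $u$ is conjugate in $\Cl_d$ to some $\vep_Q$, $Q=Q_k^\nu$.
\end{lem}
\pf Assume the first condition. The preimage $E$ of $[W,u]$ is elementary abelian. It is generated by $-1$ and commutators $[r,u]$, which $u$ inverts, so $u$ centralizes $E$. After conjugation, $E$ is the group of diagonal elements of $R_n\otimes1$, so $u=[1;g_x]$. As $u$ is trivial on $[W,u]^\perp$, it commutes up to sign with each element of $1\otimes R_m$. So $g_x=\pm\gamma$ for a single $\gamma\in R_m$, with $\gamma^2=1$. Then $u$ centralizes $E(1\otimes E')$, where $E'$ is a maximal elementary abelian subgroup of $R_m$ containing $\gamma$.

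Under the second condition $u$ is conjugate to a diagonal matrix, and the third follows from \ref{allblocks} and Dickson's theorem. The third implies the first since $[R_d,\vep_Q]$ is diagonal. \eop

\begin{prop}\label{classes}
(i) A split involution of defect $k$ and type $\nu$ is conjugate in $\Cl_d$ to $\vep_Q$, $Q=Q_k^\nu$. These involutions form one class of $G_d$ if $m>0$ and two if $m=0$.

(ii) For $1\le k\le d/2$, the nonsplit involutions of defect $k$ form one class of $G_d$, that of $h\otimes h\otimes\vep_Q$ with $Q=Q_{k-1}^+$. They have trace 0 and satisfy $L^+(t)=(1+t)L$.
\end{prop}
\pf (i) The map $\vep_Q$ has defect $k$ and type $\nu$, so the first assertion follows from \ref{totsing}. If $m>0$, then $\vep_Q$ commutes with $1\otimes h\in\Cl_d\setminus G_d$. If $m=0$, its centralizer in $R_d$ is the diagonal subgroup. So its centralizer in $\Cl_d$ is monomial and lies in $G_d$.

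(ii) Let $t$ be nonsplit. On $U=[W,t]$ define
$$\la w+tw,\,w'+tw'\ra:=(w,\,w'+tw').$$
This is a nondegenerate symmetric form with $\la y,y\ra=q(y)$. By \ref{totsing} it is not alternating. Over $\FF_2$ such a form is determined by its dimension. So $U=\FF_2y_1\perp\FF_2y_2\perp U'$, with $q(y_i)=1$ and $q(U')=0$.

Choose $w_1$ with $w_1+tw_1=y_1$. Adding $y_2$ if necessary, we make $w_1$ singular. Then $w_1,tw_1$ span a hyperbolic plane $\Pi_1$ of $W$. Choose $w_2\in\Pi_1^\perp$ with $w_2+tw_2=y_2$, and let $\Pi_2$ be the span of $w_2,tw_2$. If $w_2$ is nonsingular, then $\Pi_2$ and $(\Pi_1+\Pi_2)^\perp$ have minus type. The fixed space of $t$ in the latter has at least half its dimension, so contains a nonsingular vector. Adding this vector to $w_2$ makes $w_2$ singular.

Lift $w_i$ to an involution $r_i\in R_d$. After conjugation, $r_i$ and $tr_it$ are $\sigma$ and $\zeta$ on the $i$th tensor factor. Then $t=h\otimes h\otimes u$, where $u$ has commutator space $U'$. By \ref{totsing}, we may take $u=\vep_{Q+\ell}$ with $Q=Q_{k-1}^+$ and $\ell$ affine. Conjugate by the element which applies $(\sigma\zeta)^{\ell(x)}$ to the first factor, where $x$ labels the last $d-2$ factors. Since $\sigma\zeta$ anticommutes with $h$, this removes $\ell$. The result commutes with $h\otimes1\notin G_d$, so we have a single class of $G_d$.

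Finally, $t$ interchanges the summands of $B_d=(e_0\otimes B_{d-1})\oplus(p\otimes B_{d-1})$. So its fixed points in $B_d$ form $(1+t)B_d$, and the same holds for $L^0_d$ and $L^1_d$. This last fact is also in \cite[Section 2.1]{mc}. \eop

\begin{nota}\label{splitnota}
For split $t$ we take $t=\vep_Q$, $Q=Q_k^\nu$, and allow $L$ to be either $L_d^\delta$. With $n,m$ as in the Introduction and $X\subseteq\FF_2^n$ the zero set of $Q$, the fixed point sublattice is
$$M^\delta(d,k,\nu):=L^\delta(X).$$
When $m>0$, the choice of $\delta$ is immaterial.
\end{nota}

\begin{prop}\label{inhsplit}
In the notation \ref{splitnota}, $C_{G_d}(t)$ is the group of standard elements with $\pi X=X$. So the inherited isometries are exactly the standard ones. If $|X|=1$, they form $G_m$. Otherwise they form a group
$$[2^{c+2m(n+1)}].[\Gamma\times\Omega^+(2m,2)],\qquad c=\dim P_2=\min\{|X|,\tbinom{n+1}2\}.$$
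\end{prop}
\pf The translations which fix $Q$ are those in $0\times\FF_2^m$. So the blocks are the eigenspaces of the center of $C_{R_d}(t)$, and \ref{allblocks} applies. The shape is read off from the definition of standard maps. By \ref{ideal}(i), $c=\dim RM(2,n)-1$ unless $k=1$ or $(k,\nu)=(2,-)$. In those cases $P_2^\perp=0$. \eop

\section{Neighbors of minimal vectors}

\begin{de}
Let $v$ be a minimal vector of $L$ lying in $M=L^+(t)$. Its {\it valency} $val(v)$ is the number of minimal vectors $v'\in M$ with $(v,v')=\frac12$. In the situation \ref{splitnota}, its {\it width} is the number of blocks in which it has a nonzero component.
\end{de}

Isometries of $M$ preserve valencies. The next formula ties the valency to the width.

\begin{prop}\label{valency}
Let $t$ be as in \ref{splitnota}, with trace $\tau$. The width $b$ of $v$ is a power of 2, at most $2^k$. With $N:=2^d/b$,
$$6\,val(v)=N(N+3\tau-24)+3\tau^2-12\tau+4^{d-k}+12\cdot2^d+16.$$
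\end{prop}
\pf The support of $v$ is a flat $A$ on which $Q$ vanishes. The direction of $A$ projects onto a totally isotropic subspace of $\FF_2^{2k}$ of size $b$, which gives the first assertion. If $r\in R$ moves $A$ to $A+a$, then $rv$ is an eigenvector of $t$ if and only if $Q$ is constant on $A+a$. This means that $a$ is $\beta$-orthogonal to the direction of $A$. So exactly $N$ of the $2^d$ pairs $\pm rv$ are eigenvectors of $t$.

Now conjugate in $\Cl_d$ so that $L=L_d^0$ and $v=e_0$. Then $t$ permutes the vectors $\pm e_x$. By \ref{allblocks}, $te_x=(-1)^{f(x)}e_{\alpha x}$, where $\alpha$ is linear, $\alpha^2=1$, and $f$ is an $\alpha$-invariant quadratic form. Let $\beta_f$ be the polar form of $f$ and $C$ the fixed space of $\alpha$. We have
\begin{equation}\label{sums}
|C|=N,\qquad\sum_{a\in C}(-1)^{f(a)}=\tau,\qquad\sum_{a,a'\in C}(-1)^{\beta_f(a,a')}=4^{d-k}.
\end{equation}
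The first two are clear. For the third, write elements of $W$ as pairs $(a,\ell)$ of a translation and a linear function. Such a pair is fixed by $t$ if and only if $a\in C$ and $\ell\circ(\alpha+1)=\beta_f(a,\cdot)$. This equation has $|C|$ solutions $\ell$ if $\beta_f(a,C)=0$, and none otherwise. So the third sum equals $|C_W(t)|=4^{d-k}$.

Also $f(a+\alpha a)=0$ for all $a$. Indeed, $t$ centralizes $[R,t]$, and the commutator of $t$ with translation by $a$ sends $e_0$ to $\pm e_{a+\alpha a}$.

The minimal vectors of $L$ having inner product $\frac12$ with $e_0$ are $\frac12(e_0\pm e_a\pm e_{a'}\pm e_{a+a'})$, eight for each plane through 0. For one to be fixed, the plane must be $\alpha$-invariant. There are $(2^d-N)/2$ planes spanned by $a,\alpha a$ with $a\notin C$, and each carries four fixed vectors. A plane in $C$ carries eight if $f$ vanishes on it, and none otherwise. By (\ref{sums}), the number of pairs $(a,a')\in C^2$ with $f(a)=f(a')=f(a+a')=0$ is
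$$\tfrac18(N^2+3N\tau+3\tau^2+4^{d-k}).$$
Of these, $\frac32(N+\tau)-2$ are linearly dependent, and each plane accounts for six of the others. Hence
$$val(v)=\tfrac16(N^2+3N\tau+3\tau^2+4^{d-k})-2(N+\tau)+\tfrac83+2(2^d-N),$$
which is the stated formula. \eop

\begin{coro}\label{widths}
Let $d\ge3$, and consider minimal vectors in $M^0(d,k,\nu)\cup M^1(d,k,\nu)$. If two of them have the same valency and widths $b<b'$, then $b'=2b$. If moreover $b=1$, then $(d,k,\nu)$ is $(3,1,+)$, $(4,1,0)$ or $(5,2,-)$.
\end{coro}
\pf We have $N+N'=24-3\tau$, where $2^d\ge N>N'\ge2^{d-k}$ are powers of 2. If $\tau\ne0$, then $|\tau|=2^{d-k}\ge4$ divides 24, and $N\le2^d\le\tau^2$. The only solutions are $(\tau,N,N')=(4,8,4)$, $(0,16,8)$ and $(-8,32,16)$. If $b=1$, then $N=2^d$. \eop

\begin{prop}\label{permute}
Let $d\ge4$ and $(d,k,\nu)\ne(4,1,0),(5,2,-)$. Then every isometry of $M^\delta(d,k,\nu)$ permutes the blocks.
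\end{prop}
\pf Suppose that $m=0$ and $\delta=1$. All widths are odd powers of 2, so \ref{widths} shows that the vectors of width 2 are permuted. They form a scaled root system of type $D_{|X|}$ with $|X|\ge6$, and all its isometries are monomial.

In the other cases we take $\delta=0$. The vectors of width 1 are the $e_x\otimes w$ with $w$ minimal in $L_m^0$, and they are permuted, by \ref{widths}. This settles $m=0$. If $m\ge2$, the blocks are the spans of the connected components of this set. If $m=1$, the isometry is monomial in the basis indexed by $Y=X\times\FF_2$. By \ref{blocks}(iii), applied to $Y$, it induces an affine permutation of $Y$. The linear part preserves $\{a\mid Y+a=Y\}=0\times\FF_2$, so the blocks are permuted. \eop

\begin{lem}\label{connected}
If $d\ge4$ or $(d,k)=(3,0)$, the minimal vectors of $M^\delta(d,k,0)$ are connected and span its ambient space.
\end{lem}
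\pf If $m\ge2$, the minimal vectors in one block are connected and span it. Two blocks are linked by $\theta^{-1}(e_x+e_y)\otimes w$, with $w$ minimal in $L_m^{\delta+1}$. If $m=1$, take $\delta=0$ and $w=p$; this vector links all four basis vectors of the two blocks. If $m=0$ and $\delta=1$, use the root system $D_{|X|}$. If $m=0$ and $\delta=0$, the Witt index is $k\ge2$. So any two points of $X$ lie on a plane $A\subseteq X$, and $\frac121_A$ links their basis vectors. \eop

\section{The split cases}

We prove \ref{mainsplit}. Let $d\ge4$ and $M=M^\delta(d,k,\nu)$. By \ref{inhsplit}, we must decide whether all isometries are standard. The indices in the table follow from the orders in \ref{inhsplit}.

\subsection{Blocks of dimension at least 4}

\begin{prop}
Theorem \ref{mainsplit} holds if $m\ge2$.
\end{prop}
\pf If $|X|=1$, then $M\cong L_m^\delta$. Its isometry group is $G_m$ unless $m=3$, when it is $W_{E_8}$. This gives the rows $(4,0,0)$ and $(5,1,-)$.

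Let $|X|>1$. Isometries permute the blocks, by \ref{permute}. They are standard if $m\ge3$, or if $m=2$ and $k\ge2$, by \ref{blocks}(i) and \ref{gamma}.

There remain $(4,1,+)$ and $(5,1,0)$, where $m=2$ and $X$ is an affine basis of $\FF_2^n$. Move $X$ to the standard affine basis and take $\delta=1$. By \ref{member},
$$\theta M=\{(v_x)\in(D_4^*)^X\mid \textstyle\sum v_x\in D_4\}.$$
A map $[\pi;g_x]$ preserves this lattice if and only if the $g_x$ lie in $O(D_4)$ and all have the same action on $D_4^*/D_4$. So $O(M)=(W_{D_4})^{|X|}.[Sym_3\times Sym_{|X|}]$. \eop

\subsection{Blocks of dimension 1 or 2}

Let $m\le1$, and let $Y=X\times\FF_2^m$ be the zero set of $Q$ in $\FF_2^d$. Here $k\ge2$ or $(k,\nu)=(1,0)$. So $Y$ contains no hyperplane, by \ref{ideal}(i) for $Q+1$. Every nonzero vector of $M$ has the form $\theta^{-j}F$, where $j\equiv\delta\pmod2$ and $F$ is an integral function on $Y$ with an odd value. By \ref{lift},
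\begin{equation}\label{top}
F\bmod2\in RM(d-j,d),\qquad\hbox{hence}\qquad j\le d-2.
\end{equation}

\begin{lem}\label{dn}
For $\delta=1$ and $(d,k,\nu)=(4,1,0)$, $(4,2,+)$, $(5,2,-)$, $(5,2,0)$, the lattice $\theta M$ is $D_8$, $D_{10}$, $D_{12}^+$, $D_{16}^+$, respectively. Its isometry group is $W_{B_8}$, $W_{B_{10}}$, $W_{D_{12}}$, $W_{D_{16}}$, respectively.
\end{lem}
\pf The vectors with $j\le1$ form $\theta^{-1}D_{|Y|}$. If $d=4$, there are no others, by (\ref{top}). If $d=5$, we also have $j=3$, and $P_2(Y)^\perp=\la1_Y\ra$ by \ref{ideal}(i) for $Q+1$. By \ref{lift}, this adjoins to $D_{|Y|}$ one coset, with all coordinates in $\frac12+\ZZ$. The groups of these lattices are well known \cite{CS}. \eop

\begin{lem}\label{generic}
The group $O(M)$ is inherited in the following cases: $m=1$ and $k\ge3$; $m=0$, $\delta=0$ and $k\ge4$; $m=0$, $\delta=1$ and either $k\ge3$ or $(k,\nu)=(2,-)$.
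\end{lem}
\pf By \ref{permute}, we may apply parts (ii), (iii), (iv) of \ref{blocks}, respectively. Finish with \ref{ideal}(ii) for $j=1$, with \ref{ideal}(ii) for $j=2$, and with \ref{autp2}. \eop

The cases not covered by these two lemmas are, with $\delta=0$,
\begin{equation}\label{rest}
(4,2,\pm),\quad(5,2,0),\quad(5,2,+),\quad(6,2,0),\quad(6,3,\pm),\quad(7,3,0).
\end{equation}

\begin{lem}
In the cases (\ref{rest}), $O(M)$ is inherited for $(4,2,\pm)$ and $(6,3,-)$. The other five give the last five rows of the table.
\end{lem}
\pf In this proof $P_j=P_j(Y)$. Let $\Gamma_Y$ be the affine stabilizer of $Y$. It is $\Gamma$ if $m=0$ and $2^{n+1}{:}\Gamma$ if $m=1$. Elements of $C_G(t)$ are monomial, so the inherited group is $P_2{:}\Gamma_Y$, by \ref{allblocks}. Put
$$\Sigma:=\{s:Y\to\FF_2\mid sP_1\subseteq P_3\}=\{s\mid sP_3^\perp\subseteq P_1^\perp\}.$$
Isometries of $M$ are monomial, by \ref{widths}, so $O(M)\le\Sigma{:}\Gamma_Y$ by \ref{blocks}(iii). Conversely, let $s\in\Sigma$. Since $d\le7$, (\ref{top}) shows that each $v\in M$ is $F/4$ with $F$ of level 4. Then $v-\vep_sv=sF/2$, and this lies in $M$ by \ref{lift}. So $O(M)=\Sigma{:}\Gamma_Y$.

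By \ref{ideal}(i) for $Q+1$, we have $P_3^\perp=P_{d-6}$ in all the cases (\ref{rest}). So $\Sigma=\FF_2^Y$ if $d\le5$, and $\Sigma=P_{d-5}^\perp$ if $d=6,7$. If $d=4$, then $P_2^\perp=0$ and $\Sigma=P_2$. If $d\ge5$, then $\dim P_2=\binom{d+1}2$ by \ref{ideal}(i). We obtain
$$\begin{array}{c|cccccc}
&(5,2,0)&(5,2,+)&(6,2,0)&(6,3,+)&(6,3,-)&(7,3,0)\\ \hline
|Y|&16&20&32&36&28&64\\
\dim\Sigma&16&20&25&29&21&36\\
\dim P_2&15&15&21&21&21&28
\end{array}$$
and the lemma follows. \eop

Theorem \ref{mainsplit} is now proved.

\section{The nonsplit cases}

\subsection{The two halves}

\begin{nota}\label{nsnota}
Let $d\ge4$, $j:=k-1$ and $m:=d-2k$. Write vectors of $V_d=V_1\otimes V_{d-1}$ as pairs $(v_0,v_1)$. We call the two copies of $V_{d-1}$ the {\it halves}. Decompose
$$V_{d-1}=V_{2j}\otimes V_1\otimes V_m,$$
with coordinates $x$ on the first factor and $y$ on the second. As operators on $V_{d-1}$, the maps $\sigma,\zeta,h$ act on the second factor. Put
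$$Q:=Q_j^+,\qquad u:=\vep_Q,\qquad t_0:=u\zeta,\qquad t_1:=u\sigma,\qquad t:=(t_0,t_1).$$
Bars denote images in $G_{d-1}/R_{d-1}$. Let $C_i:=C_{G_{d-1}}(t_i)$.
\end{nota}

By \ref{allblocks}, the elements of $G_d$ which preserve both halves are the pairs $(c_0,c_1)$ of elements of $G_{d-1}$ with $\bar c_0=\bar c_1$. So $t\in G_d$. The space $[W,t]$ is spanned by the $2j$-dimensional commutator space of $u$ and the images of $(1,-1)$ and $(\zeta\sigma,-\zeta\sigma)$. The last element has order 4. Hence $t$ is nonsplit of defect $k$. By \ref{classes}, it suffices to treat this $t$, with $L=L_d^0$.

By \ref{member}, $L$ consists of the pairs of vectors in $\theta^{-1}L^1_{d-1}$ which are congruent modulo $L_{d-1}^0$. So $M$ meets the halves in
$$M_0=M^0(d-1,j,0),\qquad M_1=hM^1(d-1,j,0).$$
Since $M=(1+t)L$, its projections to the halves are $\widetilde M_i:=\theta^{-1}(1+t_i)L_{d-1}^1$. Multiplication by $\theta$ identifies each $\widetilde M_i/M_i$ with
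$$J:=(1+t_i)S_{d-1}^1=(1-u)S^1_{d-1}.$$
Thus
\begin{equation}\label{glue}
M=\{(v_0,v_1)\in\widetilde M_0\times\widetilde M_1\mid v_0\hbox{ and }v_1\hbox{ have the same image in }J\}.
\end{equation}
If $j=0$, then $J=0$. If $j=1$, then $(1-u)L^1_{d-1}=e_{(1,1)}\otimes L_{m+1}^1$, so $J\cong S^1_{m+1}$.

\begin{lem}\label{halves}
Every minimal vector of $M$ lies in $M_0$ or $M_1$. If $m=0$, every isometry of $M$ preserves both $M_i$. If $m>0$, every isometry permutes them, and an inherited involution interchanges them.
\end{lem}
\pf The support of a minimal vector $(v_0,v_1)$ is a flat. If both $v_i$ are nonzero, their supports are translates of one another. But the support of $v_0$ lies in the graph $y=Q(x)$, while that of $v_1$ is invariant under $y\mapsto y+1$. This is impossible.

If $m=0$, then $d-1$ is odd. By \ref{widths}, the vectors of width 1 in $M_0\cup M_1$ are recognized by their valency. They lie in $M_0$ and span its ambient space. If $m>0$, then \ref{connected} shows that the minimal vectors of $M_0$ and of $M_1$ are the two connected components. Let $h'\in G_{d-1}$ act as $h$ on the middle factor and on one factor of $V_m$. Then $(v_0,v_1)\mapsto(h'v_1,h'v_0)$ lies in $C_G(t)$. \eop

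So we may compute the index of the inherited group inside the subgroup $O(M)^\circ$ which preserves both $M_i$. The corresponding subgroup of $C_G(t)$ is
$${\cal B}:=\{(c_0,c_1)\in C_0\times C_1\mid\bar c_0=\bar c_1\}.$$

\begin{lem}\label{centnonsplit}
Let $c\in G_{d-1}$. Then $\bar c$ centralizes $\bar u$ if and only if $c$ is standard for $V_{2j}\otimes V_{m+1}$ and the linear part of its $\pi$ is symplectic. In this case $\bar c\in\bar C_0$ (respectively $\bar C_1$) if and only if its component $\gamma\in G_{m+1}$ commutes up to sign with $\zeta$ (respectively $\sigma$). Consequently
$${\cal B}=[2^{2k^2+3k-1+4km}].[Sp(2k-2,2)\times\Omega^+(2m,2)].$$
It has index 1 in $C_G(t)$ if $m=0$, and index 2 otherwise.
\end{lem}
\pf If $\bar c$ centralizes $\bar u$, it preserves the commutator space of $u$, so $c$ permutes the blocks. The first assertion now follows from \ref{allblocks}. For such $c$ we have $ct_0c^{-1}=\vep_\ell\, u\,\gamma\zeta\gamma^{-1}$, with $\ell$ an affine function of $x$. The conjugates of $t_0$ under $R_{d-1}$ are all the elements $\vep_\ell t_0$. This gives the assertion about $\bar C_0$, and $\bar C_1$ is similar. It follows that
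$$\bar C_0\cap\bar C_1=[2^{\binom{2j}2+4j(m+1)}].[Sp(2j,2)\times\Omega^+(2m,2)].$$
Also $|C_i\cap R_{d-1}|=2^{2k+2m}$, which gives the shape of $\cal B$. Its index comes from \ref{halves}. \eop

\begin{lem}\label{easy}
Theorem \ref{mainnonsplit} holds for $k=1$ and for $(d,k)=(5,2)$.
\end{lem}
\pf Let $k=1$. Then $M=M_0\perp M_1$ with $M_i\cong L^0_m$, as Griess found \cite[Theorem 1.7]{ibw}. So $O(M)=O(L_m^0)\wr2$. By \ref{centnonsplit}, $\cal B$ induces the pairs of elements of $G_m$ which are congruent modulo $R_m$. They have index $|\Omega^+(2m,2)|>1$ in $G_m\times G_m$.

Let $(d,k)=(5,2)$. Then $\theta M_i\cong D_8$ by \ref{dn}, and $|J|=4$. The lattice $\theta M$ is integral, since $2L$ is integral and $M=(1+t)L$. Hence $\theta\widetilde M_i\cong D_8^*$. The class of norm 1 vectors in each $D_8^*/D_8$ gives a nonzero element of $J$. These two elements differ, by the first assertion of \ref{halves}. So $O(M)^\circ$ acts trivially on $J$ and equals $W_{D_8}\times W_{D_8}$. Its order is divisible by 7, and $|{\cal B}|$ is not. \eop

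\subsection{Defect at least 2}

\begin{prop}\label{pairs}
Let $k\ge2$ and $(d,k)\ne(5,2)$. Then $O(M)^\circ$ is the group induced by
$${\cal A}:=\{(c_0,c_1)\in C_0\times C_1\mid c_0\hbox{ and }c_1\hbox{ agree on }J\}.$$
\end{prop}
\pf By (\ref{glue}), it suffices to show that for $(f_0,f_1)\in O(M)^\circ$, each $f_i$ is induced by an element of $C_i$. If $d$ is odd and $(d,k)\ne(7,3)$, this is \ref{mainsplit} for $M_i$.

Let $d$ be even. Then $L_{d-1}^1$ is a scalar multiple of its dual, and $\widetilde M_i$ is a multiple of its orthogonal projection to the fixed space of $t_i$. So the dual of $\widetilde M_i$ is a multiple of the fixed point sublattice of $t_i$ in $L_{d-1}^1$. Therefore $f_0$ and $hf_1h$ preserve both $M^0(d-1,j,0)$ and $M^1(d-1,j,0)$. They permute the blocks, by \ref{permute} if $d\ge6$, and because $M^0(3,1,0)=\ZZ^4$ if $d=4$. Now use \ref{blocks}(i)(a) and \ref{inhsplit}.

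Finally let $(d,k)=(7,3)$, so that $V_6=V_4\otimes V_1\otimes V_1$. By \ref{permute}, \ref{blocks}(ii) and \ref{gamma}, the map $f_0$ permutes the blocks $e_x\otimes e_{Q(x)}\otimes V_1$ by an affine map $\pi$ of $\FF_2^4$, with components $g_x=\pm\sigma^{\mu(x)}\zeta^{\lambda(x)}$ on the last factor. Likewise $f_1$ permutes the spaces $e_x\otimes he_{Q(x)}\otimes V_1$, with components in $R_1$. We show that $\lambda$ is affine on $\FF_2^4$.

Let $A$ be a hyperplane of $\FF_2^4$ and $w:=\theta^{-3}1_A\otimes p\otimes p\in L_6^1$. Then $M$ contains $(v_0,v_1)=\theta^{-1}(1+t)(w,w)$, where
$$v_0=\theta^{-3}\sum_{x\in A}e_x\otimes e_{Q(x)}\otimes p,\qquad v_1=\theta^{-2}\sum_{x\in A,\ Q(x)=0}e_x\otimes p\otimes p .$$
So $f_0v_0-f_1v_1\in B_6$. Apply to the middle factor the functional $e_0,e_1\mapsto1$. It maps $B_6$ into $B_5$ and sends $he_0,he_1$ to $\theta,0$. We get
$$\theta^{-3}\sum_{x\in A}e_{\pi x}\otimes g_xp\ \in\ B_5+\theta^{-1}\sum_xe_x\otimes B_1 .$$
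By \ref{member} and affine invariance, the components of an element of $B_5$ over any hyperplane $A'$ of $\FF_2^4$ have sum in $\theta^{-1}B_1$. Hence $\sum_{x\in A\cap\pi^{-1}A'}g_xp\in2B_1$. Every plane has the form $A\cap\pi^{-1}A'$. Since $\sigma p=p$ and $(\zeta-1)p\notin2B_1$, \ref{kernels}(ii) shows that $\lambda$ sums to 0 on every plane. So $\lambda$ is affine, and $f_0$ is standard by \ref{blocks}(ii). The same follows for $f_1$ on conjugating by the involution in \ref{halves}. \eop

\begin{lem}\label{K}
Let $j\ge1$, and let $K$ be the subgroup of the centralizer of $\bar u$ which acts trivially on $J$. Then $K\le\bar C_0\cap\bar C_1$, and
$$|K|=12\cdot16^{m+1}\ \hbox{ if }j=1,\qquad|K|=32\ \hbox{ if }j=2,\qquad|K|=2\ \hbox{ if }j\ge3.$$
\end{lem}
\pf Let $c=[\pi;g_x]$ be as in \ref{centnonsplit}, with data $s,\gamma,r_i$. We shall see that $\bar c\in K$ implies $\gamma\in R_{m+1}$. This gives $K\le\bar C_0\cap\bar C_1$.

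Let $j=1$. Since $R_{d-1}$ is trivial on $J\cong S_{m+1}^1$, the element $c$ acts there as $\gamma$. Thus, for $m\ne1$, \ref{kernels}(i) shows that $\bar c\in K$ if and only if $\gamma\in R_{m+1}$. Modulo $R_{d-1}$ there are then 6 choices for $\pi$, $16^{m+1}$ for $(r_1,r_2)$ and 2 for $s$. The case $j=m=1$ is $(d,k)=(5,2)$; it was settled in \ref{easy} and is excluded throughout this subsection, this lemma included.

Let $j\ge2$ and $\bar c\in K$. Let $b_1,\dots,b_{2j}$ be the standard basis of $\FF_2^{2j}$. Given $i$, choose a coordinate pair $x_{2l-1},x_{2l}$ not involving $x_i$, and let $\Pi$ be its coordinate plane. Apply $1-u$ to $\frac121_\Pi\otimes w$ and to $\theta^{-3}1_{\Pi+\FF_2b_i}\otimes w'$, and then translate. This shows that $J$ contains the images of
$$e_0\otimes w\quad(w\in L^1_{m+1}),\qquad\theta^{-1}(e_0+e_{b_i})\otimes w'\quad(w'\in L_{m+1}^0).$$
We may assume that $\pi$ is linear and $s(0)=0$. The first family shows that $\gamma$ is trivial on $S^1_{m+1}$. The second gives
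$$e_0\otimes(\gamma-1)w'+e_{\pi b_i}\otimes g_{b_i}w'-e_{b_i}\otimes w'\in2B_{d-1}.$$
Apply \ref{member} with $|I|=1$. We get $\pi b_i=b_i$, and $\gamma$ is trivial on $S^0_{m+1}$. So $\pi=1$ and $\gamma\in R_{m+1}$, and we may assume that $\gamma=1$. Now $I=\emptyset$ gives $(r_i-1)L^0_{m+1}\subseteq2B_{m+1}$. By \ref{kernels}(ii), each $r_i$ is diagonal. Hence $c=\vep_f$ with $f\in RM(2,d-1)$.

For a 5-flat $A$ of $\FF_2^{d-1}$, we have
$$\theta^{-1}(fQ)1_A=(1-c)(1-u)\theta^{-5}1_A\in\theta B_{d-1}.$$
So $(fQ)1_A$ has level 2, and $fQ$ sums to 0 on every hyperplane of $A$. As $d-1\ge5$, it sums to 0 on every 4-flat, so $\deg fQ\le3$. Thus the class of $f$ in $\Lambda^2$, which determines $\bar c$, annihilates $\omega$. By \ref{koszul}, $|K|\le2$ if $j\ge3$ and $|K|\le32$ if $j=2$.

Conversely, $\bar u\in K$, as $(1-u)^2=2(1-u)$. If $j=2$ and $z_1z_2$ is a transversal monomial, then $f=(1+z_1)(1+z_2)$ satisfies $fQ=0$, so $\bar\vep_f\in K$. Both bounds are therefore attained. \eop

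\noindent{\bf Proof of \ref{mainnonsplit}.} By \ref{easy}, we may assume that $k\ge2$ and $(d,k)\ne(5,2)$. Let $Z_i$ be the kernel of $C_i$ on $M_i$. The kernel of $\cal A$ on $M$ is $Z_0\times Z_1$, so by \ref{pairs} the required index is $|{\cal A}:{\cal B}(Z_0\times Z_1)|$. The map $(c_0,c_1)\mapsto\bar c_0\bar c_1^{-1}$ sends $\cal A$ onto $K$, by \ref{K}, and its fibers are the left cosets of $\cal B$. Hence the index is
$$|K|\,/\,|\bar Z_0\bar Z_1| .$$
By \ref{inhsplit}, $Z_0$ consists of the $\vep_s$ with $s(x,y)$ of degree at most 2 and zero on the graph $y=Q(x)$. Also $Z_1=hZ_0h$.

If $j\ge2$, then $Z_i=\la t_i\ra$ by \ref{ideal}(i), so $\bar Z_0\bar Z_1=\la\bar u\ra$. The index is 16 for $k=3$ and 1 for $k\ge4$.

If $j=1$, the graph is an affine basis of $\FF_2^3$. So $\bar Z_0$ has order 8 and corresponds to the span of $x_1x_2,x_1y,x_2y$. An element of $\bar Z_0\setminus\la\bar u\ra$ has some $r_i=\pm\zeta$, whereas elements of $\bar Z_1$ have all $r_i\in\la-1,\sigma\ra$. Hence $\bar Z_0\cap\bar Z_1=\la\bar u\ra$ and $|\bar Z_0\bar Z_1|=32$. The index is $6\cdot16^m=6\cdot16^{d-4}$. \eop

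\section{Isometry types}

\noindent{\bf Proof of \ref{maintypes}.} We recover the class of $t\ne-1$ from $M$. The rank of $M$ gives the trace $\tau$. If $\tau\ne0$, then $t$ is split and $\tau$ determines $k$ and $\nu$. When $m=0$, the lattice $M^0$ has vectors of width 1 and $M^1$ has none, so they are not isometric, by \ref{widths}.

Let $\tau=0$. By \ref{connected} and \ref{halves}, $t$ is split if and only if the minimal vectors of $M$ are connected.

Suppose that $t$ is split. In \ref{valency} we have $N\ge2^{d-k}\ge8$. On such powers of 2, $N(N-24)$ is nondecreasing, and it is strictly increasing from 16 on. So the largest valency in $M^0(d,k,0)$ occurs for $N=2^d$, and it is a strictly decreasing function of $k$. The only further class has $d=2k+1\ge5$ and $\delta=1$. There $k$ is as large as possible and $N\le2^{d-1}$, so the largest valency is smaller still.

Suppose that $t$ is nonsplit. If $d\ge5$, the largest valency in $M$ is that in $M^0(d-1,k-1,0)$, which determines $k$ by the preceding paragraph. If $d=4$, valency 0 occurs for $k=2$ and not for $k=1$. \eop

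\section{Appendix: Background on the lattices and groups}

The following known facts are used throughout.

\begin{thm}
Let $d\ge1$.

(i) $B_d=L_d^0\oplus L_d^1$, and both summands are similar to $BW_{2^d}$.

(ii) The isometry group of $B_d$ is $\Cl_d$. It is generated by $AGL(d,2)$, the $\vep_f$ with $f\in RM(2,d)$, and $h\otimes1$. It induces all automorphisms of $R_d$, and $\Cl_d/R_d\cong O^+(2d,2)$.

(iii) $G_d$ is the group of rational matrices in $\Cl_d$. It is the preimage of $\Omega^+(2d,2)$, the group of elements whose commutator space on $W$ has even dimension. Elements of $\Cl_d\setminus G_d$ interchange $L_d^0$ and $L_d^1$. If $d\ne3$, then $O(L_d^\delta)=G_d$.
\end{thm}

See \cite[Sections 2 and 5]{NRS}, especially Lemma 5.2 and Proposition 5.3. The lattices are due to Barnes and Wall \cite{BW}, and their groups were found in \cite{BRW,BE}. By (ii) and Witt's theorem, an isomorphism between two subgroups of $R_d$ containing $-1$ is induced by $\Cl_d$ if it fixes $-1$.

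\begin{thm}
Let $d\ge1$.

(i) The minimal vectors of $L_d^\delta$ are the vectors $\theta^{-\dim A}\vep_f1_A$, where $A$ is a flat with $\dim A\equiv\delta\pmod2$ and $f\in RM(2,d)$. They form one orbit of $G_d$.

(ii) If $d$ is odd, then $\theta^{(d-1)/2}L_d^\delta$ is unimodular.

(iii) $L_1^0=\ZZ^2$, $L_2^0=D_4^*$, $\theta L_2^1=D_4$ and $\theta L_3^\delta\cong E_8$.
\end{thm}

See \cite{BE,bwy} and the summary in \cite{mc}. By (i), the minimal vectors are connected when $d\ge2$.

\end{document}
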